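\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\head}[1]{\medskip\noindent\textbf{\textit{#1:}}}
\newcommand{\rd}{{\rm d}}
\newcommand{\xb}{\bar x}\newcommand{\yb}{\bar y}
\newcommand{\Xb}{\bar X}\newcommand{\Yb}{\bar Y}
\newcommand{\up}{\uparrow}\newcommand{\dn}{\downarrow}
\newcommand{\av}[1]{\langle #1\rangle}
\allowdisplaybreaks
\title{\bf TWO-PHOTON PROCESSES OF BARYONS:\\ THE HARD SCATTERING LIMIT IN CLOSED FORM}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
The leading-twist, lowest-order QCD amplitudes for Compton scattering off octet baryons and for two-photon annihilation into baryon pairs are evaluated exactly. For every polynomial distribution amplitude they are polynomials of at most fourth degree in one logarithm, with rational functions of the scattering angle as coefficients. A finite formula for the coefficients is derived. It fixes the Compton phases and the continuation to the time-like region. All octet amplitudes are given explicitly for the asymptotic distribution amplitude, which leads to parameter-free cross section ratios.
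\end{abstract}

In the hard scattering approach (HSA) \cite{lb} the amplitudes for $\gamma B\to\gamma B$ and $\gamma\gamma\to B\bar B$ at large angles are convolutions of a six-quark amplitude with two distribution amplitudes (DAs). The diquark model reviewed by Kroll \cite{kroll} carries this picture down to a few GeV and is meant to merge with the HSA at large momentum transfer. It describes both reactions, at the price of seven fitted parameters, approximate vertex functions and a time-like continuation which is not unique. Later work added mass corrections to the model \cite{bs} and developed the handbag approach \cite{hand}, where the soft physics resides in process-specific form factors.

The three-quark limit itself has remained a numerical problem. It involves 336 graphs and fourfold integrals, which in Compton scattering pass through up to three propagator poles \cite{fsz}. Annihilation was treated in \cite{ann}. The first four calculations of Compton scattering \cite{old,kn} all disagreed. The accepted result is the Monte Carlo evaluation by Brooks and Dixon \cite{bd}, confirmed by Thomson, Pang and Ji \cite{tpj}. The most advanced reduction \cite{kn,tpj} leaves one- and two-dimensional principal value integrals to be done numerically, angle by angle. The Dirac form factor is by now known analytically at one loop \cite{nlo}, but I know of no closed expression for the two-photon amplitudes of baryons, even at lowest order.

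Such expressions are derived here. They need neither diquarks nor numerical integration. They refer to real photons and to the leading-twist hard contribution, and they do not replace the diquark or handbag description of data at a few GeV.

\head{The amplitudes}
Let $S$ be the squared invariant mass of the photon pair. For $\gamma\gamma\to B\bar B$ one has $S=s$, and we put
\begin{equation}
\begin{gathered}
\alpha=-u/S,\quad \beta=1-\alpha,\quad z=\alpha-\beta=\cos\theta,\quad m=\kappa^2=\alpha\beta,\\
L=\ln(\alpha/\beta),\qquad w=\tfrac12(L^2+\pi^2).
\end{gathered}
\end{equation}
A tilde denotes the exchange $\alpha\leftrightarrow\beta$, and $[f]_-=f-\tilde f$. With $\phi=120x_1x_2x_3\,\psi$ for the DA, the helicity amplitudes are, up to phase conventions,
\begin{equation}\label{norm}
M=48\,e^2\,{\cal F}(S)\,\frac{F}{\kappa},\qquad
{\cal F}(S)=\frac{100}{3}\,\frac{(4\pi\alpha_sf_N)^2}{S^2}.
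\end{equation}
Here $F=F_0$ for equal photon helicities, and $F=F_2$ or $-\tilde F_2$ for opposite ones. The baryon helicity is conserved. The main result is the following.

\smallskip
{\it For every polynomial $\psi$, the functions $mF_0$ and $mF_2$ are polynomials in $\alpha$ and $L$, of degree at most two and four in $L$, respectively. They are given by (\ref{G0}), (\ref{G2}) together with (\ref{pf}) and (\ref{rho})--(\ref{single}). For the proton and the asymptotic DA, $\psi=1$,}
\begin{equation}\label{proton}
\begin{split}
9F_0&=(2-9m)\left(L-\tfrac12zw\right)-\tfrac94z,\\
9F_2&=(24\alpha^4-26\alpha^3-7\alpha^2+11\alpha-1)\,w\\
&\quad-(24\alpha^3-14\alpha^2-13\alpha+\tfrac72)\,L+12\alpha^2-\tfrac32\alpha-\tfrac{11}2 .
\end{split}
\end{equation}
The derivation occupies the next four paragraphs.

\head{The hard scattering amplitude}
Graphs with a three-gluon vertex vanish by colour. In all others a middle quark line, 2, exchanges one gluon with each of the end lines 1 and 3, and the colour factor is $4/9$. Such a chain therefore behaves as in an Abelian theory: the sum over all insertions of a boson on one line is gauge invariant.

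Let $x_i$ and $y_i$ be the quark and antiquark momentum fractions, and let a bar denote the complement to 1. We use $x=x_1$, $X=\xb_3$, $y=y_1$, $Y=\yb_3$, so that $0<x<X<1$ and $0<y<Y<1$. Further,
\begin{equation}
\begin{gathered}
p=\alpha-x,\quad P=\alpha-X,\quad q=\beta-y,\quad Q=\beta-Y,\\
D_{xy}=\beta x\yb+\alpha\xb y=m-pq,\qquad D=D_{xy},\qquad D'=D_{XY}.
\end{gathered}
\end{equation}

Four-vectors are written as $2\times2$ matrices whose determinant is their square; two-component methods were introduced into this problem in \cite{fn}. Set $S=1$ and let $E_{ij}$ be the matrix units. The hadron momenta are $E_{11}$ and $E_{22}$, and the photon momenta are
$k_1=\left(\begin{smallmatrix}\alpha&\kappa\\ \kappa&\beta\end{smallmatrix}\right)$ and $k_2=1-k_1$.
A quark line of helicity $+$ equals $(V_1K_1^{-1}V_2\cdots V_n)_{21}$, with vertices $V_i$ and propagator momenta $K_i$. For helicity $-$ the vertices are transposed. The two polarization vectors of a photon with momentum $k$, divided by $\sqrt2$, are
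\begin{equation}
\epsilon_\up=kE_{22}/k_{12},\qquad \epsilon_\dn=-E_{11}k/k_{12}.
\end{equation}
Transposition exchanges them, up to a gauge term. It therefore suffices to treat chains whose middle line has helicity $+$. Superscripts $h_1h_3$ will give the helicities of the end lines.

An end line has the form ${\rm tr}(VZ)$ in its gluon vertex $V$. By the Fierz identity it acts on the middle line as a vertex $G$, equal to the adjugate of $Z$ divided by the gluon virtuality. Put $\Delta_{xy}={\rm diag}(x,y)-k_1$, so that $\det\Delta_{xy}=-D$. For line 1 with helicity $+$ and with no photon, or with photon 1 attached,
\begin{equation}\label{G}
G=-\frac{E_{12}}{xy},\qquad G_\up=-\frac{\Delta_{xy}E_{12}}{\kappa xD},\qquad G_\dn=-\frac{E_{12}\Delta_{xy}}{\kappa yD}.
\end{equation}
For helicity $-$ one transposes and exchanges $\up$ with $\dn$. For line 3 and photon 2 one replaces $(x,y,\Delta_{xy},\kappa,D)$ by $(\Xb,\Yb,-\Delta_{XY},-\kappa,D')$.

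Consider next a photon, or the gluon from a photonless line 3, at an end of the middle line. Including the adjacent propagator, only four such pieces are non-zero:
\begin{equation}\label{ends}
\begin{array}{lll}
\text{left:}&\epsilon_\up:\ -\dfrac{(k_{12},\,x_2-k_{11})}{k_{12}x_2},&\quad h_3=-:\ -\dfrac{(1,0)}{\Xb\Yb\xb},\\[3mm]
\text{right:}&\epsilon_\dn:\ \dfrac{(k_{22}-y_2,\,-k_{12})^T}{k_{12}y_2},&\quad h_3=-:\ \dfrac{(0,1)^T}{\Xb\Yb\yb}.
\end{array}
\end{equation}
Photon 2 and this gluon, summed over their two orders, give a row $\lambda/\Xb\Yb$ at the left end and a column $\chi/\Xb\Yb$ at the right end:
\begin{equation}
\begin{array}{c|cc}
h_3,\ \text{photon 2}&\lambda&\chi^T\\ \hline
-\ \up&\big((\beta-x_2)/\kappa x_2,\ -1/\xb\big)&(1,\ -\alpha/\kappa)/\yb\\
-\ \dn&(-\beta/\kappa,\ 1)/\xb&\big(-1/\yb,\ (\alpha-y_2)/\kappa y_2\big)\\
+\ \up&(0,\ 1/x_2)&0\\
+\ \dn&0&(1/y_2,\ 0)
\end{array}
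\end{equation}
The analogous $\lambda'$, $\chi'$ for photon 1 and line 1 follow from $\alpha\leftrightarrow\beta$, $\kappa\to-\kappa$, $\xb\to X$, $\yb\to Y$.

Let $T_{ij}$ be the sum of the graphs with photon 1 on line $i$ and photon 2 on line $j$. The 24 orderings in $T_{22}$ fall into three groups of eight. In $T_M$ the central propagator separates photon 1 and gluon 1 from the other two bosons. The second group is the image of $T_M$ under $1\leftrightarrow3$. In $T_U$ the central propagator separates the photons from the gluons. Then
\begin{equation}\label{T}
\begin{split}
T_{13}&=\big(G_1\Delta_{Xy}^{-1}G_3-G_3\Delta_{xY}^{-1}G_1\big)_{21},\\
\Xb\Yb\,T_{12}&=(G_1\Delta_{Xy}^{-1}\chi)_2-(\lambda\Delta_{xY}^{-1}G_1)_1+\Gamma,\\
xy\Xb\Yb\,T_M&=\lambda'\Delta_{Xy}^{-1}\chi-\lambda\Delta_{xY}^{-1}\chi'.
\end{split}
\end{equation}
The term $\Gamma$ has $G_1$ between two pieces (\ref{ends}) and needs $h_3=-$. It equals $(-\kappa,x_2-\beta)G_1(0,1)^T/\kappa x_2\yb$ if photon 2 is $\up$, and $(1,0)G_1(\alpha-y_2,\kappa)^T/\kappa\xb y_2$ if it is $\dn$.

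$T_U$ is a product of pieces (\ref{ends}) and survives only for opposite photon helicities and $h_1\ne h_3$. In $T_{11}$, lines 2 and 3 act on line 1 as a single vertex. It vanishes for $h_3=+$. For $h_3=-$ it is $(\xb E_{11}-\yb E_{22})/\Xb\Yb\xb^2\yb^2$, which is gauge equivalent to $2E_{11}/\Xb\Yb\xb\yb^2$ and also to a multiple of $E_{22}$. Hence $T_{11}=0$ for equal photon helicities, and two orderings remain otherwise.

We absorb the end-point factors of the DAs by defining $\tau=\kappa\,x_1x_2x_3\,y_1y_2y_3\,T$. Multiplying out (\ref{T}) gives, for photons $\up\up$,
\begin{equation}\label{k0}
\begin{aligned}
\tau_M^{+-}&=-\frac{\alpha\Xb y_2}{\yb D_{Xy}},&
\tau_M^{--}&=y_2\Big(\frac{\beta\Xb}{\xb D_{xY}}-\frac{\alpha x}{XD_{Xy}}\Big),\\
\tau_{12}^{+-}&=-\frac{\Xb yy_2}{\yb D}\Big(1+\frac{\alpha x_2}{D_{Xy}}\Big),&
\tau_{12}^{--}&=\frac{xy_2}{D}\Big(\frac{qx_2}{D_{Xy}}+\frac{\beta\Xb y_2}{\xb D_{xY}}-\frac{x_2}{\xb}\Big),\\
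\tau_{13}^{+-}&=-\frac{x_2\Xb yy_2}{DD_{Xy}},&
\tau_{13}^{--}&=x\Xb y_2^2\Big(\frac1{DD_{xY}}-\frac1{D_{Xy}D'}\Big),\\
\tau_{12}^{-+}&=\frac{xy_2}{D_{xY}},
\end{aligned}
\end{equation}
and for photons $\up\dn$,
\begin{equation}\label{k2}
\begin{gathered}
\tau_{11}^{+-}=-\tilde\tau_{11}^{--}=\frac{2x_2y_2(\alpha\xb\yb+\beta xy)}{\xb^2\yb^2},\qquad
\tau_U^{+-}=-\beta\Big(\frac{y_2}{\xb_2\yb}+\frac{x_2}{\yb_2\xb}\Big),\\
\tau_M^{+-}=\frac1{\yb}\Big(y_2+\frac{\alpha P\Yb}{D_{Xy}}\Big),\qquad
\tau_M^{--}=\frac{\alpha^2x\Yb}{X\yb D_{Xy}}-\frac{x_2y_2}{D_{xY}},\\
\tau_{12}^{+-}=\frac{x_2y}{D}\Big(\frac{\alpha P\Yb}{\yb D_{Xy}}+\frac{y_2}{\yb}+\frac p{\xb}\Big),\qquad
\tau_{12}^{-+}=\frac{xx_2q^2}{DD_{Xy}},\\
\tau_{12}^{--}=\frac{xx_2}{D}\Big(\frac\alpha{\xb}-\frac{\alpha q\Yb}{\yb D_{Xy}}-\frac{y_2^2}{D_{xY}}\Big),\qquad
\tau_{13}^{+-}=\frac{x_2yy_2\Yb P^2}{DD_{Xy}D'},\\
\tau_{13}^{--}=\frac{xx_2y_2\Yb}{DD'}\Big(2-\frac m{D_{Xy}}-\frac{x_2y_2}{D_{xY}}\Big).
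\end{gathered}
\end{equation}
In both $\tau_M^{--}$ a term $\pm x_2y_2(1/X\yb-1/\xb Y)$ is omitted. It is odd under $1\leftrightarrow3$ and cancels in $T_{22}$.

All other kernels follow from relabelling the end lines and from two symmetries. Bose symmetry gives $\tau_{ij}^{\mu\nu}=-\tilde\tau_{ji}^{\nu\mu}$ for photon helicities $\mu,\nu$. Combined with charge conjugation it gives $\tau_{ij}^{\up\up}(x,y)=\tau_{ji}^{\dn\dn}(y,x)$ and $\tau_{ij}^{\up\dn}(x,y)=\tau_{ji}^{\up\dn}(y,x)$. As a check, the residues at $D_{Xy}=0$ and at $D_{xY}=0$ obey $\tau_{12}\tau_{23}=\tau_{13}\tau_M$, as required by factorization into two five-point amplitudes.

Now take a Fock state with quarks $a,b$ of helicity $+$ and a quark $c$ of helicity $-$. Let $\av{\tau}_{abc}$ be the integral of $\psi(x_i)\psi(y_i)\,\tau$ with $a,b,c$ on lines $1,2,3$. The sum over the three chains is
\begin{align}
{\cal G}_0=\sum_{a\leftrightarrow b}\Big\{&\big[\av{e_b^2\tau_M^{+-}+e_ae_b\tau_{12}^{+-}+e_ae_c\tau_{13}^{+-}}_{abc}+e_be_c\av{\tau_{12}^{-+}}_{cba}\big]_-\nonumber\\
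&+\av{e_c^2\tau_M^{--}+e_ae_c[\tau_{12}^{--}]_-+e_ae_b\tau_{13}^{--}}_{acb}\Big\},\label{G0}\\
{\cal G}_2=\sum_{a\leftrightarrow b}\Big\{&\av{e_a^2\tau_{11}^{+-}+e_b^2(2\tau_M^{+-}+\tau_U^{+-})+2e_ae_b\tau_{12}^{+-}+2e_ae_c\tau_{13}^{+-}}_{abc}\nonumber\\
&+2e_be_c\av{\tau_{12}^{-+}}_{cba}\nonumber\\
&-\av{e_a^2\tilde\tau_{11}^{--}+e_c^2\tilde\tau_M^{--}+2e_ae_c\tilde\tau_{12}^{--}+e_ae_b\tilde\tau_{13}^{--}}_{acb}\Big\},\label{G2}
\end{align}
with the kernels (\ref{k0}) and (\ref{k2}), respectively. For the proton $F=\frac13{\cal G}[u^+u^-d^+]+\frac16{\cal G}[u^+d^-u^+]$. The first state carries $\psi(x_1,x_2,x_3)$ and the second $\psi(x_1,x_2,x_3)+\psi(x_3,x_2,x_1)$.

The prefactor in (\ref{norm}) arises as follows. Each gluon gives $4g_s^2/3$, from colour and the Fierz identity, and the photons give $2e^2$. The standard three-quark matrix element \cite{nlo} gives $(f_N/4)^2\cdot\frac16\cdot\frac12=f_N^2/192$. The normalization of $\psi$ and $F$ supplies $6\cdot120^2$. The product is $1600\,e^2g_s^4f_N^2$.

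\head{Reduction to two integrals}
For a polynomial $N$ define
\begin{equation}
I[N]=\int_0^1\!\rd x\,\rd y\,\frac{N(x,y)}{D},\qquad
K[N]=\int\limits_{x<X,\ y<Y}\!\!\!\rd x\,\rd X\,\rd y\,\rd Y\,\frac{N}{DD'} .
\end{equation}
Denominators which share a variable are separated by partial fractions, as in \cite{bd}:
\begin{equation}\label{pf}
\frac{mx_2}{DD_{Xy}}=\frac pD-\frac P{D_{Xy}},\qquad
\frac{my_2}{DD_{xY}}=\frac qD-\frac Q{D_{xY}}.
\end{equation}
The same relations hold with $y\to Y$ in the first and $x\to X$ in the second. The factor $x_2$ or $y_2$ needed on the left is present in every such term of (\ref{k0}) and (\ref{k2}), so no new denominators arise. With $Py_2=D'-D_{Xy}$ and its analogues, the two kernels with three poles become
\begin{equation}\label{three}
\begin{split}
\tau_{13}^{+-}&=\frac{x_2y\Yb P}{D}\Big(\frac1{D_{Xy}}-\frac1{D'}\Big),\\
\tau_{13}^{--}&=\frac{x\Yb}{m}\Big(\frac{PqD_{Xy}}{DD'}-\frac{Pq}D-\frac{Pq}{D'}-1+\frac m{D_{Xy}}+\frac{x_2y_2}{D_{xY}}\Big).
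\end{split}
\end{equation}

The factors $1/\xb$, $1/\yb$ and $1/X$ occur only in terms whose poles do not depend on $X$, $Y$ and $x$, respectively. The integration over that variable removes them. Terms without poles give polynomials in $\alpha$. Thus $mF_0$ is a combination of integrals $I$, and $mF_2$ one of integrals $I$ and $K$, with coefficients polynomial in $\alpha$.

\head{The integrals in closed form}
Let $H$ be $I[N]$ or $K[N]$, with $N$ independent of $\alpha$. We determine $H$ from its discontinuity.

With $\xi=x/\xb$ and $\eta=y/\yb$ one has $D=\beta\xb\yb\,(\xi+e^L\eta)$. Rotate $\xi$ and $X/\Xb$ onto a common ray, and $\eta$ and $Y/\Yb$ onto another. This respects the orderings, and the rest of the integrand has poles only where one of these variables equals $-1$. Hence $\beta I$ and $\beta^2K$ are holomorphic for $|{\rm Im}\,L|<2\pi$.

The $\alpha$ plane, cut along $\alpha\le0$ and $\alpha\ge1$, is the strip $|{\rm Im}\,L|<\pi$. Infinity corresponds to the regular points $L=\pm i\pi$, so $H$ vanishes there uniformly. On the rotated contours, parametrized by the original variables, $|D|\ge{\rm const}\,|\beta x\yb|^{1-\delta}|\alpha\xb y|^{\delta}$ for $0<\delta<1$. Therefore $H=O(|\alpha|^{-2\delta})$ for $\alpha\to0$, and likewise for $\beta\to0$.

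For $\alpha>1$ put $r=-\beta/\alpha$ and $\ell=-\ln r$. On the upper rim of the cut $L=\ell+i\pi$, and we write ${\rm Im}\,H=\pi\rho$. Substitute $p=\alpha v$, $q=\beta/v'$, $P=\alpha V$, $Q=\beta/V'$. The domain becomes $r<V<v<1$, $r<V'<v'<1$, and
\begin{equation}
\frac{\rd x\,\rd y}{D}=\frac{\rd v\,\rd v'}{v'\,(v-v'-i0)} .
\end{equation}
For $I$ this gives $\rho=\int_r^1N\,\rd v/v$ at $v'=v$.

For $K$ the imaginary part consists of two terms, each with one delta function and one principal value. The essential point is that the delta function turns the range of the other pair of variables into a square. It is $(r,v)^2$ in one term and $(V,1)^2$ in the other. On a square the numerator can be antisymmetrized, which cancels the pole:
\begin{equation}
{\rm P}\!\!\iint\frac{\rd V\,\rd V'\;V^jV'^{-l}}{V'(V-V')}
=\frac12\sum_{n=-l}^{j}\iint\frac{\rd V}V\frac{\rd V'}{V'}\,V^nV'^{\,j-l-n}.
\end{equation}
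What remains are ordered integrals of monomials,
\[
\int\limits_{r<v_3<v_2<v_1<1}\prod_{i=1}^3 v_i^{a_i}\frac{\rd v_i}{v_i}
=-\sum{\rm Res}_\nu\,\frac{r^\nu}{\nu(\nu-a_3)(\nu-a_2-a_3)(\nu-a_1-a_2-a_3)} .
\]
Expand $N$ in the monomials $p^iq^kP^jQ^l$, and put $n_1=j-l$ and $n_2=n_1+i-k$. Each monomial contributes
\begin{equation}\label{rho}
\rho=-\alpha^{i+j}\beta^{k+l}\Big(\sum_{n=-l}^{j}+\sum_{n=n_1-k}^{n_1+i}\Big)\sum{\rm Res}_\nu\,\frac{r^\nu}{\nu(\nu-n_1)(\nu-n_2)(\nu-n)} .
\end{equation}
All poles lie at integers $-(k+l)\le\nu\le i+j$ and are at most of fourth order. Hence $\rho=\sum_{n=0}^3R_n(\alpha)\,\ell^n$ with polynomials $R_n$. The same holds for $I$, with $n\le1$.

Introduce the four polynomials
\[
B_0=L,\qquad B_1=w,\qquad B_2=\tfrac23Lw,\qquad B_3=w^2 .
\]
They obey $B_n(\ell\pm i\pi)=b_n\pm i\pi\ell^n$, where
\[
b_0=\ell,\qquad b_1=\tfrac12\ell^2,\qquad b_2=\tfrac13(\ell^3-2\pi^2\ell),\qquad b_3=\tfrac14\ell^4-\pi^2\ell^2 .
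\]
So $H-\sum R_nB_n$ has no discontinuity for $\ell>0$. By analyticity in $L$ it has none for $\ell<0$ either, and this is the cut $\alpha<0$. The singularities at $\alpha=0,1$ are removable by the bound above, and the growth at infinity is polynomial. The difference is thus a polynomial, and it is fixed by $H(\infty)=0$:
\begin{equation}\label{master}
H=\sum_nR_nB_n(L)-\Big\{\sum_nR_nb_n\Big\}_\infty .
\end{equation}
The braces denote the polynomial part at large $\alpha$, where $\ell=\sum_{n\ge1}1/n\alpha^n$. For instance, $I[1]=w$ and $K[1]=w^2/3$.

For $I$, the vanishing of $\rho$ at infinity also fixes $R_0=-\{R_1\ell\}_\infty$, and (\ref{master}) reduces to
\begin{equation}\label{single}
I[N]=R_1w-\{R_1\ell\}_\infty L+\tfrac12\{R_1\ell^2\}_\infty .
\end{equation}
Here $R_1$ is the coefficient of $v^0$ in $N\big(\alpha(1-v),\,\beta(1-1/v)\big)$. Numerators which depend on $\alpha$ are first expanded in powers of $\alpha$. This proves the general part of the main result.

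\head{The asymptotic distribution amplitude}
We now set $\psi=1$. Two combinations occur repeatedly, and (\ref{single}) gives
\begin{equation}
\begin{split}
\Phi&\equiv I[x\xb q(1-2y)]/m=(1-6m)w-3zL+3,\\
\Psi&\equiv I[x\xb^2q(1-2y)]/m=\beta\Phi+3mzw+(\tfrac12-6m)L-\tfrac32z .
\end{split}
\end{equation}
For photons $\up\up$ the reduction (\ref{pf}) yields
\begin{equation}\label{red0}
\begin{aligned}
\av{\tau_M^{+-}}&=-\tfrac12\alpha I[x\xb\yb],&\av{\tau_M^{--}}&=-\tfrac14\big[\alpha I[x\yb^2]\big]_-,\\
\av{\tau_{12}^{-+}}&=\tfrac12I[x\xb y^2],&\av{\tau_{12}^{--}}&=\tfrac14I[x(1-2x)\yb^2]+\tfrac14\beta\Phi,\\
\av{\tau_{13}^{--}}&=\tfrac14[\Psi]_-,&\av{\tau_{13}^{+-}}&=\av{\tau_{12}^{+-}}+\tfrac12I[x\xb y\yb],
\end{aligned}
\end{equation}
and
\[
\av{\tau_{12}^{+-}}=-\tfrac14I\big[\xb y\yb\,(\xb+p(1-3x)/\beta)\big]
=-\tfrac12m(2-9m)w-\tfrac18(1-18m)zL-\tfrac94m+\tfrac5{16}.
\]
Both $\av{\tau_{12}^{+-}}$ and $\av{\tau_{13}^{+-}}$ are even under $\alpha\leftrightarrow\beta$ and drop out of (\ref{G0}).

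For photons $\up\dn$ put $h=3p^2-2\alpha p-\beta^2$. Then
\begin{equation}\label{red2}
\begin{split}
\av{\tau_{11}^{+-}}&=\tfrac18,\qquad\av{\tau_U^{+-}}=-\tfrac12\beta,\qquad\av{\tau_M^{+-}}=\tfrac18+\tfrac12\alpha I[px\yb],\\
\av{\tau_M^{--}}&=\tfrac14\alpha^2I[x\yb]-\tfrac14I[\xb^2y^2],\\
\av{\tau_{12}^{+-}}&=\tfrac14I\big[y\yb\,(ph/\beta+\xb^2+2p\xb)\big],\\
\av{\tau_{12}^{-+}}&=\tfrac12I[x(2-3x)\yb q],\qquad\av{\tau_{12}^{--}}=\tfrac14\alpha I[x^2\yb]-\tfrac14\Psi,\\
\av{\tau_{13}^{+-}}&=I[y\yb^2ph]/4m+\tfrac12I[\xb^2y\yb]-\alpha K[x_2y\Xb],\\
m\av{\tau_{13}^{--}}&=mI\big[\xb y\yb^2-x\xb\yb^2+\tfrac14x^2\yb^2\big]+\tfrac12\beta I[x\xb\yb^3]+\tfrac14I[x\xb^2y^2\yb]\\
&\quad+\tfrac1{18}\alpha-\tfrac19\beta-\alpha^2K[y\Xb D_{Xy}].
\end{split}
\end{equation}
The last two entries follow from (\ref{three}) with $xq=D-\alpha y$ and $\Yb P=\alpha\Xb-D'$. They also use the symmetry $(x,X,y,Y)\to(\Yb,\yb,\Xb,\xb)$, which exchanges $D$ and $D'$.

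Only two integrals $K$ are needed. By (\ref{rho}) their densities are
\[
\begin{split}
\rho[x_2y\Xb]&=-\beta\big[\tfrac13m\ell^3+\tfrac12\beta(1-3\alpha)\ell^2+\tfrac14(11-34\alpha+28\alpha^2)\ell-\tfrac72z\big],\\
\rho[y\Xb D_{Xy}]&=\beta^2\big[\tfrac13m\ell^3+\tfrac12\alpha(2-3\alpha)\ell^2+\tfrac12(1-2\alpha+5\alpha^2)\ell-\tfrac54z\big].
\end{split}
\]
With $\omega=\frac13mw^2+\frac13\beta(1-3\alpha)Lw+\pi^2(\alpha-\frac76)$, Eq.~(\ref{master}) gives
\begin{equation}
\begin{split}
K[x_2y\Xb]&=-\beta\big[\omega+\tfrac14(11-34\alpha+28\alpha^2)w-\tfrac72zL\big]+\tfrac14(14\alpha-13),\\
K[y\Xb D_{Xy}]&=\beta^2\big[\tilde\omega+\tfrac12(1-2\alpha+5\alpha^2)w-\tfrac54zL+\tfrac54\big]+\tfrac1{16}(5-4\alpha).
\end{split}
\end{equation}
At $\beta=0$ these equal $1/4$ and $1/16$, the values found by direct integration. The last five entries of (\ref{red2}) are then as follows, with each polynomial listed by its coefficients of $1,\alpha,\alpha^2,\dots$
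\[
\begin{array}{l|ccc}
&w&L&1\\ \hline
\av{\tau_{12}^{+-}}&(0,2,-9,13,-6)/2&(-1,18,-40,24)/8&(-7,28,-24)/16\\
\av{\tau_{12}^{-+}}&(0,0,-5,14,-9)/2&(0,2,-19,18)/4&(1,10,-18)/8\\
\av{\tilde\tau_{12}^{--}}&(1,-10,27,-22,3)/4&(6,-34,41,-6)/8&(7,-19,3)/8\\
\av{\tau_{13}^{+-}}-m\omega&(0,15,-67,98,-46)/4&(-1,48,-138,92)/8&(-5,88,-92)/16\\
\av{\tilde\tau_{13}^{--}}+m\omega&(1,-23,67,-62,16)/4&(1,-8,12,-4)&(11,-38,16)/8
\end{array}
\]

Let $C_1,\dots,C_4$ be the spin-flavour averages of $e_a^2+e_b^2$, $e_c^2$, $e_ae_b$ and $e_c(e_a+e_b)$. Equations (\ref{G0}) and (\ref{G2}) become $F_0=\sum C_nf_n$ and $F_2=\sum C_ng_n$, where
\begin{align}
f_1&=-mzw+(2m-\tfrac14)L+\tfrac12z,\nonumber\\
f_2&=-\tfrac12z^3w+(\tfrac54-4m)L-z,\nonumber\\
f_3&=(6m-\tfrac12)zw+(2-12m)L-3z,\nonumber\\
f_4&=(\tfrac94m-\tfrac12)zw+(\tfrac{11}8-\tfrac92m)L-\tfrac98z,\label{f}\\[1mm]
g_1&=\alpha^2\big(mw+\tfrac12zL-\tfrac12\big),\nonumber\\
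g_2&=\tfrac12(4\alpha^4+\alpha^3-8\alpha^2+5\alpha-1)w-(2\alpha^3+\tfrac32\alpha^2-3\alpha+1)L+\alpha^2+\alpha-\tfrac38,\nonumber\\
g_3&=2m\omega-\tfrac12(40\alpha^4-114\alpha^3+103\alpha^2-31\alpha+1)w\nonumber\\
&\quad+(20\alpha^3-44\alpha^2+25\alpha-\tfrac52)L-10\alpha^2+\tfrac{33}2\alpha-\tfrac92,\nonumber\\
g_4&=2m\omega-\tfrac12(67\alpha^4-148\alpha^3+104\alpha^2-25\alpha+1)w\nonumber\\
&\quad+\tfrac14(134\alpha^3-217\alpha^2+86\alpha-7)L-\tfrac18(134\alpha^2-146\alpha+17).\label{g}
\end{align}
In the limit of flavour symmetry the asymptotic octet wave functions have the SU(6) structure, so that
\begin{equation}\label{C}
\begin{array}{c|c@{\qquad}c|c}
p,\ \Sigma^+&(7,2,2,-2)/9&\Lambda&(7,5,-1,-5)/18\\
n,\ \Xi^0&(1,1,0,-1)/3&\Sigma^0&(3,1,-1,-1)/6\\
\Sigma^-,\ \Xi^-&(2,1,1,2)/9&&
\end{array}
\end{equation}
for $(C_1,C_2,C_3,C_4)$. For the proton $C_3+C_4=0$. The cubic and quartic logarithms, which reside in $\omega$, then cancel, and (\ref{proton}) follows.

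\head{Electromagnetic nucleon form factors}
Replacing the two photons by one transverse virtual photon tests the rules and the normalization. For $\psi=1$, a struck quark of helicity $+$ gives $-1/4$ on the end lines and $+1/4$ on the middle line. The quark of helicity $-$ gives $-1/8$. The Dirac form factor is therefore $3{\cal F}$ times the average of $e_c$, that is, $F_1^p=0$ and $F_1^n={\cal F}$. These are the known lowest-order values \cite{nlo}. For the asymptotic DA, Eq.~(\ref{norm}) thus expresses every amplitude through the neutron form factor at the same $S$, and $\alpha_s$ and $f_N$ drop out of the ratio.

\head{Real Compton scattering}
Here $S=t$ and $\alpha=-s/t>1$. The Feynman prescription is $D+i0$. Since $\partial D/\partial\alpha=y-x<0$ on $D=0$, this means
\begin{equation}
L=\ln(-s/u)-i\pi .
\end{equation}
The term $-i\pi$ is the only source of the perturbative phases \cite{fsz}. $F_0$ is the amplitude for photon helicity flip. $\tilde F_2$ and $F_2$ are the non-flip amplitudes for equal and opposite signs of the photon and proton helicities. The cross section is
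\begin{equation}
\frac{\rd\sigma}{\rd t}=1152\,\pi\alpha_{\rm em}^2\,{\cal F}(t)^2\,\frac{t^2}{s^3|u|}\,\big(2|F_0|^2+|F_2|^2+|\tilde F_2|^2\big).
\end{equation}
At $90^\circ$, Eq.~(\ref{proton}) gives
\[
9F_0=-0.09+2.50\,i,\qquad 9F_2=1.43-11.44\,i,\qquad 9\tilde F_2=0.54+0.04\,i .
\]
The initial-state helicity correlation at this angle therefore tends to $A_{LL}=-0.91$.

An independent test is provided by Table 1 of \cite{bd}. It lists the equal-helicity amplitude for the DA of \cite{coz},
\[
\psi=23.814x_1^2+12.978x_2^2+6.174x_3^2+5.88x_3-7.098 .
\]
Near the forward direction $|\alpha|$ is large and $D\simeq\alpha(y-x)$, with the pole at $y=x-x\xb/\alpha+\dots$. The integrals in (\ref{G2}) then reduce to elementary moments of polynomials. For ${\rm Im}\,\alpha>0$ one finds
\[
6\,{\rm Re}\,F_2=-14.07\,\alpha+O(1),\qquad 6\,{\rm Im}\,F_2=\pi\,(1.997\,\alpha+5.39)+O(1/\alpha).
\]
The first number is the sum of $-22.89$, $20.62$ and $-11.80$, from $\tau_{11}$, $\tau_U$ together with the pole-free part of $\tau_M^{+-}$ at this order, and the principal values in $\tau_M$. The last is the sum of $1.19$, $1.99$, $1.62$, $0.41$ and $0.18$, from $\tau_M^{+-}$, $\tau_M^{--}$, $\tau_{12}^{+-}$, $\tau_{12}^{-+}$ and $\tau_{12}^{--}$.

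The wave function normalization of \cite{bd} gives half of (\ref{norm}); the authors note the same factor in their form factor. With that normalization, $\alpha_s=0.3$ and $f_N=5.2\cdot10^{-3}\,{\rm GeV}^2$, we obtain, in units of $10^{-3}\,{\rm GeV}^4$,
\[
t^2\,{\rm Re}\,M=-66.1+O(\theta^2),\qquad t^2\,{\rm Im}\,M=29.5-94\sin^2(\theta/2)+O(\theta^4).
\]
The imaginary part is $26.6$ at $20^\circ$ and $23.2$ at $30^\circ$. The table gives $26.5\pm0.2$ and $23.0\pm0.2$. Its real parts at these angles, extrapolated linearly in $\sin^2(\theta/2)$, give $-66.1\pm0.6$ at $\theta=0$. The comparison tests all kernels in (\ref{k2}) except $\tau_{13}$, which is tied to the others by the residue relation given above.

\head{Two-photon annihilation into baryon pairs}
The same polynomials apply, now with $0<\alpha<1$ and real $L$. In contrast to the diquark model, no prescription for the continuation has to be chosen. One has
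\begin{equation}
\frac{\rd\sigma}{\rd t}=\frac{1152\,\pi\alpha_{\rm em}^2\,{\cal F}(s)^2}{tu}\,\big(2F_0^2+F_2^2+\tilde F_2^2\big).
\end{equation}
At $90^\circ$, $F_0$ vanishes and the proton has $9F_2=\pi^2/2-13/4$. Hence
\begin{equation}\label{ninety}
\frac{s^2}{|F_1^n(s)|^2}\,\frac{\rd\sigma}{\rd t}(\gamma\gamma\to p\bar p)\Big|_{90^\circ}\ \longrightarrow\ \frac{64\pi}{9}\,(2\pi^2-13)^2\,\alpha_{\rm em}^2 .
\end{equation}
By (\ref{g}) and (\ref{C}), the cross sections at this angle tend to the ratios
\begin{equation}\label{ratios}
p:n:\Lambda:\Sigma^0:\Sigma^-=1:0.097:0.094:0.088:0.221 .
\end{equation}
The $\Lambda\bar\Lambda$ channel was the one failure of the diquark model reported in \cite{kroll}. The measured ratio quoted there, about $1/2$, is also far from the asymptotic value.

\head{Summary and outlook}
The lowest-order three-quark amplitudes for real Compton scattering and two-photon annihilation have been obtained in closed form for every polynomial DA. The 336 graphs collapse to the kernels (\ref{k0}) and (\ref{k2}). Their convolutions contain no transcendental function other than powers of one logarithm, because each cut leaves a square integration region on which the second pole cancels. The numerical results of \cite{bd,tpj} for real photons are thereby replaced by exact formulas valid in both channels. For the asymptotic DA the amplitudes (\ref{proton}), (\ref{f}), (\ref{g}) and the limits (\ref{ninety}), (\ref{ratios}) contain no parameter. They are what a diquark model has to reproduce if it is to merge with the HSA in more than its power laws.

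These limits are approached only logarithmically. With the values of $\alpha_s$ and $f_N$ used above, Eq.~(\ref{proton}) gives $s^6\rd\sigma/\rd t\simeq180\ {\rm nb\,GeV}^{10}$ for Compton scattering at $90^\circ$, roughly two orders of magnitude below the data \cite{shupe}. Soft-spectator contributions \cite{hand,kv} and proton helicity flip are not included. For other DAs, such as those from lattice QCD, the coefficients follow from (\ref{rho})--(\ref{single}) by finite algebra, but they are not tabulated here. Virtual photons bring additional poles, and that case remains open.

\end{document}
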